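\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cplx}{\mathcal{C}}

\begin{document}
\title{The Floer--Gysin exact sequence without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}

The Gysin sequence of an oriented circle bundle $\Gamma\to L$ expresses $H^*(\Gamma)$ in terms of $H^*(L)$ and the Euler class. Biran and Khanevsky~\cite{BK} found a counterpart in Floer theory. Let $\Sigma\subset M$ be a symplectic hyperplane section. A Lagrangian $L\subset\Sigma$ lifts to a Lagrangian circle bundle $\Gamma_L$ in $W=M\setminus\Sigma$, and their main theorem is an exact sequence
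\[
\cdots\to HF^k(L)\xrightarrow{*e_F}HF^{k+2}(L)\xrightarrow{\ i\ }
HF^{k+2}(\Gamma_L)\xrightarrow{\ p\ }HF^{k+1}(L)\to\cdots
\]
over $\Z_2$, compatible with products. It requires that $L$, and hence $\Sigma$, be monotone, that $W$ be Weinstein, and that $W$ be subcritical if $\dim\Sigma=2$.

Perutz~\cite{Pe} independently obtained a Gysin sequence for spherically fibred coisotropic submanifolds, valid over $\Z$ for circle fibres, and indicated its extension to pairs of Lagrangians. Gironella and Zhang~\cite{GZ} recently proved the categorical version that he conjectured. Diogo, Tonkonog, Vianna and Wu~\cite{DTVW} computed the disk potential of $\Gamma_L$. These results assume monotonicity, or, in a variant in~\cite{Pe}, a strong negativity condition that rules out bubbling. Lau, Leung and Li~\cite{LLL} treat non-monotone reductions by a Hamiltonian action on the whole ambient manifold, but $W$ carries no such action in general.

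In this paper we remove the monotonicity of $L$, working in characteristic zero. We also treat pairs of Lagrangians, allow $\Sigma$ to be Calabi--Yau or of general type, and compute $e_F$. One hypothesis on $(M,\Sigma)$ remains. We verify it in a wide range of cases and show that it cannot be dropped.

Here is the setting. Let $(M^{2n+2},\omega)$, $n\geq1$, be closed, and let $\Sigma\subset M$ be a closed connected symplectic hypersurface. We assume that, after rescaling $\omega$, we have $PD[\Sigma]=[\omega]$. We do not need $W$ to be Weinstein. Let $\pi:P\to\Sigma$ be the boundary of a standard tubular neighborhood. Then $\omega|_P=\eps\pi^*\omega_\Sigma$ for some $0<\eps<1$. Floer theory in $\Sigma$ will always refer to the form $\eps\omega_\Sigma$. We put $\Gamma_L=\pi^{-1}(L)\subset P$.

Our coefficient ring is
\[
\Lambda_0=\Bigl\{\sum a_jT^{E_j}\ \Big|\ a_j\in\R,\ 0\leq E_j\to\infty\Bigr\},
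\]
with maximal ideal $\Lambda_+$ and field of fractions $\Lambda$. A \emph{brane} is a closed connected spin Lagrangian together with a weak bounding cochain. It has a \emph{potential} $w\in\Lambda_+$, and two branes with equal potentials have a $\Z_2$-graded Floer cohomology (see \S\ref{S:hf}). The submanifold
\[
V=\{(\pi(x),x)\mid x\in P\}\subset(\Sigma\times W,\,-\eps\omega_\Sigma\oplus\omega)
\]
is Lagrangian. We call $\Sigma\subset M$ \emph{unobstructed} if $V$ has a weak bounding cochain. In that case we fix one and denote its potential by $w_\Sigma$. This condition does not involve $L$.

\begin{thm}\label{T:main}
Let $\Sigma\subset M$ be unobstructed. Every brane $L\subset\Sigma$ of potential $w$ determines a brane structure on $\Gamma_L\subset W$ of potential $w+w_\Sigma$. Put
\[
e_F=\frac1\eps\,T\frac{d}{dT}(w+w_\Sigma)\in\Lambda_+ .
\]
Let $L_0,L_1,\dots$ be finitely many branes of potential $w$ which intersect pairwise cleanly (they may coincide), and write $\Gamma_j=\Gamma_{L_j}$.
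\begin{enumerate}
\item There is a long exact sequence of $\Lambda_0$-modules
\[
\to HF^k(L_0,L_1)\xrightarrow{e_F}HF^{k+2}(L_0,L_1)\xrightarrow{i}
HF^{k+2}(\Gamma_0,\Gamma_1)\xrightarrow{p}HF^{k+1}(L_0,L_1)\to
\]
\item The map $i$ preserves units. For composable classes we have
\[
i(\alpha*\beta)=i(\alpha)*i(\beta),\qquad p(i(\alpha)*\gamma)=\alpha*p(\gamma).
\]
For $\gamma\in HF(\Gamma_0,\Gamma_1)$ and $\beta\in HF(L_1,L_1)$ we also have
\[
p(\gamma*i(\beta))=(-1)^{|\beta|}p(\gamma)*\beta .
\]
\item If $w+w_\Sigma\neq0$, then $e_F\neq0$ and $e_F$ annihilates $HF(\Gamma_0,\Gamma_1)$. If $w+w_\Sigma=0$, then
\[
HF(\Gamma_0,\Gamma_1)\cong HF(L_0,L_1)\otimes H^*(S^1;\R),
\]
and this is an isomorphism of rings when the two branes are equal.
\end{enumerate}
\end{thm}

The next result supplies unobstructed hypersurfaces. For $A\in\pi_2(M)$ put $c(A)=c_1^M(A)-A\cdot\Sigma$.

\begin{thm}\label{T:unob}
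The hypersurface $\Sigma\subset M$ is unobstructed in each of the following cases. In the last two, one can take $w_\Sigma=0$.
\begin{enumerate}
\item $c(A)=\kappa\,A\cdot\Sigma$ on $\pi_2(M)$ for some $\kappa>0$. This includes every pair $(M,\Sigma)$ to which the main theorem of~\cite{BK} applies.
\item $c(A)=\kappa\,A\cdot\Sigma$ on $\pi_2(M)$ for some $\kappa\leq0$, and the restriction $H^{2-2c(A)}(M;\R)\to H^{2-2c(A)}(P;\R)$ is zero whenever $A\cdot\Sigma>0$.
\item $\Sigma$ has large degree and the tubular neighborhood is sufficiently thin. Precisely, given an integral symplectic form $\omega_0$ on $M$ and a compatible $J_0$, there is $k_0$ such that the following suffices: $\omega=k\omega_0$ with $k\geq k_0$, and $\Sigma$ is holomorphic for a compatible $J$ with $\|J-J_0\|_{C^0}\leq\frac12$.
\end{enumerate}
\end{thm}

Case (3) contains the smooth complex hypersurfaces of large degree in any polarized projective manifold. It also contains Donaldson's hypersurfaces of large degree in any integral symplectic manifold (see \cite[\S8]{CM}).

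One might hope that Theorem~\ref{T:main} holds for all hyperplane sections. It does not.

\begin{thm}\label{T:counter}
Let $M$ be the blow-up of a smooth quadric threefold along a line, with a K\"ahler form in the class $c_1^M$, and let $\Sigma$ be a smooth anticanonical divisor. There is a Lagrangian sphere $L\subset\Sigma$ which is a brane with $HF(L,L)\cong H^*(S^2;\Lambda_0)$, while $\Gamma_L\subset W$ has no weak bounding cochain for any spin structure.
\end{thm}

\subsection{Applications}

\begin{cor}\label{C:ci}
Let $M$ be a projective space or a smooth complete intersection, with a multiple of the Fubini--Study form. Theorem~\ref{T:main} holds for every smooth hypersurface section $\Sigma\subset M$, of any degree and any positive dimension.
\end{cor}

This is proved in \S\ref{S:unob}. The next statement follows from Theorem~\ref{T:main}(3) and the Hamiltonian invariance of Floer cohomology over $\Lambda$~\cite{FOOO}.

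\begin{cor}\label{C:int}
In Theorem~\ref{T:main} suppose that $w=-w_\Sigma$. Let $\phi$ be a compactly supported Hamiltonian diffeomorphism of $W$ with $\phi(\Gamma_1)$ transverse to $\Gamma_0$. Then
\[
\#\bigl(\Gamma_0\cap\phi(\Gamma_1)\bigr)\geq
2\dim_\Lambda\bigl(HF(L_0,L_1)\otimes\Lambda\bigr).
\]
\end{cor}

\subsection{Examples}

For $\C P^n\subset\C P^{n+1}$ we have $w_\Sigma=0$. The Clifford torus has potential $(n+1)t$, where $t=T^{\eps/(n+1)}$. Our formula gives $e_F=t$, the value found modulo $2$ in~\cite{BK}.

Now let $L\subset\C P^1$ be a circle bounding a fraction $a<\frac12$ of the area. Then $HF(L,L)=\Lambda_0/T^{\eps a}$, and $e_F$ is a unit times $T^{\eps a}$. Hence $HF(\Gamma_L,\Gamma_L)\cong(\Lambda_0/T^{\eps a})^2$. This is the known answer for a product torus in $\C^2$ with areas $\eps a$ and $\eps(1-a)$.

\subsection{Main ideas in the proofs}

We do not compare holomorphic disks in $\Sigma$ and in $W$ directly. Following Perutz, we work with the correspondence $V$. Fukaya's theory~\cite{Fu2} then provides a bounding cochain on $\Gamma_L$ and the map $i$.

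To complete $i$ to an exact sequence one needs a quantum angular form on $\Gamma_L$. Here we use the exactness of $W$. A primitive $\lambda$ of $\omega$ restricts to an angular form on $\Gamma_L$, and it also measures the areas of disks. Inserting $\lambda$ into the Floer operations therefore amounts to applying $T\frac{d}{dT}$. Differentiating the Maurer--Cartan equation gives a cochain $\theta$ with $d\theta=e_F$, and a Leray--Hirsch argument finishes the proof. The differentiation is in the spirit of the Auroux--Kontsevich--Seidel relation between $c_1$ and the potential~\cite{Au}.

The main point in Theorem~\ref{T:unob} is that the obstruction classes of $V$ extend over $M$. For Theorem~\ref{T:counter} we construct a cobordism relating the first obstruction of $\Gamma_L$ to the lines in $M$ that meet $L$.

\subsection{Organization of the paper}
We fix the geometry in \S\ref{S:constr} and state the foundational results that we quote in \S\ref{S:hf}. Theorem~\ref{T:main} is proved in \S\S\ref{S:lift}--\ref{S:prod}, Theorem~\ref{T:unob} in \S\ref{S:unob}, and Theorem~\ref{T:counter} in \S\ref{S:counter}. In \S\ref{S:disc} we discuss what remains open.

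\section{The Lagrangian circle bundle construction}\label{S:constr}

We use the model of~\cite{Bi,BK}. Let $\pi:\mathcal N\to\Sigma$ be the normal bundle, with radial coordinate $r$ and a connection form $\alpha$ such that $d\alpha=-\pi^*\omega_\Sigma$. A neighborhood of $\Sigma$ in $M$ is identified with a neighborhood of $E_{r_0}=\{r\leq r_0\}$, with $\omega=-d(e^{-r^2}\alpha)$. Put $P=\partial E_{r_0}$ and $\eps=e^{-r_0^2}$.

For $\rho\leq r_0$, the form $\omega-e^{-\rho^2}\pi^*\omega_\Sigma$ has the primitive $(e^{-\rho^2}-e^{-r^2})\alpha$ away from $\Sigma$, and this primitive vanishes on $\partial E_\rho$. By Stokes' theorem, a compact oriented surface $v$ in $E_\rho$ with boundary on $\partial E_\rho$ satisfies
\begin{equation}\label{eq:area}
\int v^*\omega=(1-e^{-\rho^2})\,v\cdot\Sigma+e^{-\rho^2}\int(\pi\circ v)^*\omega_\Sigma .
\end{equation}

Since $[\omega]=PD[\Sigma]$, we can write $\omega|_W=d\lambda$. The form $\lambda+\eps\alpha$ is closed on $P$. The fibre vanishes in $H_1(P;\R)$ because $[\omega_\Sigma]\neq0$. Therefore
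\begin{equation}\label{eq:fibre}
\int_{\text{fibre}}\lambda=-\eps .
\end{equation}

Let $u=(u_\Sigma,u_W)$ be a disk in $\Sigma\times W$ with boundary on $V$. Lift $u_\Sigma$ to a disk $\tilde u$ in $E_{r_0}$ with the same boundary as $u_W$. Let $A_u=u_W-\tilde u$ be the resulting sphere in $M$.

\begin{lem}\label{L:index}
The disk $u$ has area $\eps A_u\cdot\Sigma$ and Maslov index $2c(A_u)$.
\end{lem}

\begin{proof}
We have $\tilde u\cdot\Sigma=-A_u\cdot\Sigma$. Thus \eqref{eq:area} gives
\[
A_u\cdot\Sigma=\omega(A_u)=\operatorname{area}(u)+(1-\eps)A_u\cdot\Sigma .
\]
Along $P$ we have $TM=\pi^*T\Sigma\oplus\C$, where the generator of the circle action trivializes the second summand. In this splitting $TV$ is the sum of the diagonal and $\R$. A trivialization of $u_\Sigma^*T\Sigma$ therefore trivializes $TM$ along $\partial u_W$, and $\mu(u)$ is twice the relative Chern number of $u_W^*TM$. The relative Chern number of $\tilde u^*TM$ for the same trivialization is $\tilde u\cdot\Sigma$. Hence $c_1^M(A_u)=\mu(u)/2+A_u\cdot\Sigma$.
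\end{proof}

Finally, $TV\cong\pi^*T\Sigma\oplus\R$. So $V$ is relatively spin with background bundle $T\Sigma$. This is the structure required in~\cite{Fu2} to transform spin Lagrangians into spin Lagrangians. We fix such a structure.

\section{Floer cohomology without monotonicity}\label{S:hf}

Call a tame almost complex structure on $M$ \emph{admissible} if $\Sigma$ is holomorphic. Floer theory in $W$ counts the stable curves disjoint from $\Sigma$. A holomorphic curve with boundary away from $\Sigma$ has non-negative intersection number with $\Sigma$, and this number is zero only if the curve misses $\Sigma$. This remains true in the presence of spheres inside $\Sigma$, since their intersection number equals their area.

The moduli spaces for $W$ are therefore open and closed in those for $M$, and their boundary strata involve only curves in $W$. The same holds for $\Sigma\times W\subset\Sigma\times M$ with a split almost complex structure, and for quilts. Consequently the constructions quoted below, which are written for closed manifolds, apply to $W$.

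\subsection{The $A_\infty$ category}
Consider a finite collection of closed (relatively) spin Lagrangians that intersect pairwise cleanly. By \cite[\S3]{Fu2}, which builds on~\cite{FOOO,Fu1}, they are the objects of a $\Z_2$-graded, strictly unital, curved $A_\infty$ category with
\[
\cplx(K_0,K_1)=\Omega^*(K_0\cap K_1;\Theta)\,\widehat\otimes\,\Lambda_0 .
\]
Here $\Theta$ is an orientation local system, trivial if $K_0=K_1$. The operations $\m_k$ are \emph{gapped}: they are power series in $T$ with exponents in a discrete submonoid of $\R_{\geq0}$. We call the coefficient of $T^0$ the \emph{reduction}. The reduction of $\m_1$ is the de Rham differential, up to sign.

On $\cplx(K)=\cplx(K,K)$ we have $\m_k=\sum_\beta T^{\omega(\beta)}\m_{k,\beta}$. Here $\beta$ runs over sums of classes of stable holomorphic disks, and $\m_{k,\beta}$ has degree $2-k-\mu(\beta)$. The reduction is the de Rham algebra, and the unit is the function $1$. The perturbations are compatible with forgetting boundary marked points. This gives the \emph{divisor axiom} \cite[\S13]{Fu1}: for every closed $1$-form $\eta$ on $K$,
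\begin{equation}\label{eq:div}
\sum_{j=0}^k\m_{k+1,\beta}(x_1,\dots,x_j,\eta,x_{j+1},\dots,x_k)
=\Bigl(\int_{\partial\beta}\eta\Bigr)\m_{k,\beta}(x_1,\dots,x_k).
\end{equation}

Let $b\in\cplx(K)$ be odd, with coefficients in $\Lambda_+$. Inserting $b$ in all possible positions defines operations $\m^b_k$. We call $b$ a \emph{weak bounding cochain} of potential $w$ if $\m_0^b=w\cdot1$. For branes of equal potential we put $d=\m_1^b$ and $xy=(-1)^{|x|}\m_2^b(x,y)$. Then $d^2=0$. The product is unital, satisfies the Leibniz rule, and is associative up to chain homotopy. The cohomology is $HF$, with its product $*$.

\subsection{The correspondence tri-module}
For Lagrangians $L\subset\Sigma$ and $K\subset W$ in clean position with respect to $V$, put
\[
N(L,K)=\Omega^*(L\times_\Sigma V\times_WK;\Theta)\,\widehat\otimes\,\Lambda_0 .
\]
We use the following results of Fukaya \cite[\S\S5--6]{Fu2}. See also~\cite{LLL} for their use with weak bounding cochains.

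\begin{itemize}
\item The spaces $N(L,K)$ form a gapped unital $A_\infty$ tri-module. The curved categories of $\Sigma$ and of $\Sigma\times W$ act on the left, and that of $W$ acts on the right. The operations are defined by integration over moduli spaces of quilted strips with seam on $V$. The reduction of the differential is the de Rham differential, up to sign.
\item A spin structure on $L$ determines one on $\Gamma_L=L\times_\Sigma V$, for which $N(L,\Gamma_L)=\Omega^*(\Gamma_L)\widehat\otimes\Lambda_0$. Let $\xi\in N(L,\Gamma_L)$ be the function $1$. The right action on $\xi$ is a map $\cplx(\Gamma_L)\to N(L,\Gamma_L)$ whose reduction is the identity, up to sign.
\end{itemize}

If the $L_j$ intersect cleanly then so do the $\Gamma_j$, and $L_j\times_\Sigma V\times_W\Gamma_k=\pi^{-1}(L_j\cap L_k)$ is a clean fibre product. So these results apply in our situation.

Insert the weak bounding cochain of $V$, a weak bounding cochain $b$ on $L$ of potential $w$, and any odd $b'\in\cplx(K)$ with coefficients in $\Lambda_+$. Denote the resulting operations by $\n$. By unitality, the first tri-module relation for an even element $y$ reads
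\begin{equation}\label{eq:curv}
\n(\n(y))+(w+w_\Sigma)\,y=\n(y;\m_0^{b'}),\qquad\text{where }\n(y;1)=y .
\end{equation}
For branes $K$ of potential $w+w_\Sigma$ we thus obtain an uncurved $A_\infty$ bimodule. Its two actions, written as products, are unital chain maps. They are associative and commute with each other up to chain homotopy.

\subsection{Obstruction classes}\label{sb:obs}
Let $K$ be a relatively spin Lagrangian in a symplectic manifold $Y$. Suppose that $\m_0^b=T^Eo$ modulo higher powers of $T$. The relation $\m_1^b\m_0^b=0$ shows that $o$ is closed. With $\iota:K\to Y$ the inclusion, we have in $H_*(Y;\R)$
\begin{equation}\label{eq:push}
\iota_*PD[o]=\pm\sum_{\omega(B)=E}(ev_2)_*
\bigl[\overline{\mathcal M}_{0,2}(Y;B)\times_{ev_1}K\bigr]^{\mathrm{vir}} .
\end{equation}
This is the coefficient of $T^E$ in the structure equation of the open-closed operator $\mathfrak p$ of \cite[Theorem~3.8.9]{FOOO}, applied to $e^b=\sum_kb^{\otimes k}$. Indeed, that equation says that $\mathfrak p(e^b\otimes\m_0^b\otimes e^b)$ plus the sphere terms is a boundary, and the reduction of $\mathfrak p$ on tensors of length one is the push-forward.

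The theorem is written in~\cite{FOOO} with singular chains, and we quote it in de Rham language (compare~\cite{GST}). Formula \eqref{eq:push} is used only for Theorem~\ref{T:unob}(2), and only when one of the groups $H^{2-2c(A)}(P;\R)$ appearing there is non-zero.

\section{Lifting bounding cochains}\label{S:lift}

The following is Fukaya's cyclic element argument \cite[Proposition~6.6]{Fu2}, in the form with potentials given in~\cite{LLL}.

\begin{lem}\label{L:lift}
Let $(L,b)$ be a brane of potential $w$. There is a unique odd $\tilde b\in\cplx(\Gamma_L)$ with coefficients in $\Lambda_+$ such that $\n(\xi)=0$ when $b'=\tilde b$. It is a weak bounding cochain of potential $w+w_\Sigma$.
\end{lem}

\begin{proof}
Write $\tilde b=\sum T^E\tilde b_E$. The reduction of $\n(\xi)$ vanishes. For $E>0$, the coefficient of $T^E$ in $\n(\xi)$ is $\pm\tilde b_E$ plus an expression in the $\tilde b_{E'}$ with $E'<E$. This determines $\tilde b$ recursively. Its exponents lie in the discrete monoid generated by those of the operations and of the two given bounding cochains.

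Now \eqref{eq:curv} gives $\n\bigl(\xi;\m_0^{\tilde b}-(w+w_\Sigma)1\bigr)=0$. The map $\n(\xi;\cdot)$ is injective because its reduction is.
\end{proof}

From now on $\Gamma_L$ carries $\tilde b$. We write $\xi_j\in N(L_j,\Gamma_j)$ for the resulting cocycles.

\section{The Floer--Euler class}\label{S:euler}

Let $D=T\frac{d}{dT}$ act on coefficients. The form $\lambda|_{\Gamma_L}$ is closed. Define
\[
\theta=\eps^{-1}\bigl(\lambda|_{\Gamma_L}+D\tilde b\bigr)\in\cplx(\Gamma_L).
\]

\begin{prop}\label{P:theta}
The reduction $\bar\theta$ is a closed $1$-form with non-zero integral over the fibres of $\Gamma_L\to L$. We have $d\theta=e_F\cdot1$. For every cocycle $x\in\cplx(\Gamma_L)$, the element $\theta x-(-1)^{|x|}x\theta$ is exact.
\end{prop}

\begin{proof}
The first claim is \eqref{eq:fibre}. Every disk in $W$ satisfies $\omega(\beta)=\int_{\partial\beta}\lambda$. By \eqref{eq:div}, applying $D$ to the weights $T^{\omega(\beta)}$ has the same effect as inserting $\lambda$ in all positions. Applying $D$ to the copies of $\tilde b$ inserts $D\tilde b$ in all positions. Hence
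\begin{multline*}
D\,\m_k^{\tilde b}(x_1,\dots,x_k)-\sum_j\m_k^{\tilde b}(x_1,\dots,Dx_j,\dots,x_k)\\
=\eps\sum_j\m_{k+1}^{\tilde b}(x_1,\dots,x_j,\theta,x_{j+1},\dots,x_k).
\end{multline*}
For $k=0$ this reads $D(w+w_\Sigma)\cdot1=\eps\,d\theta$. For $k=1$ and $dx=0$ it reads $d(Dx)=\eps\bigl(\theta x-(-1)^{|x|}x\theta\bigr)$.
\end{proof}

\begin{rem}
This is our only use of \eqref{eq:div}. The three properties of $\theta$ are preserved by unital filtered homotopy equivalences that induce the identity on $H^*(\Gamma_L)$. So the existence of such a cochain does not depend on the perturbations used for $\Gamma_L$.
\end{rem}

\section{A short exact sequence of cochain complexes}\label{S:short}

Let $\mathcal K\subset\cplx(\Gamma_1)$ be the free $\Lambda_0$-module spanned by $1$ and $\theta$. It is a subcomplex by Proposition~\ref{P:theta}. There is a short exact sequence of complexes
\begin{equation}\label{eq:ses}
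0\to\cplx^*(L_0,L_1)\to\bigl(\cplx(L_0,L_1)\otimes\mathcal K\bigr)^*
\to\cplx^{*-1}(L_0,L_1)\to0,
\end{equation}
with maps $a\mapsto a\otimes1$ and $a\otimes1+a'\otimes\theta\mapsto a'$. Its connecting homomorphism is $a\mapsto(-1)^{|a|}e_Fa$. To identify the middle term, consider the chain maps
\[
\cplx(L_0,L_1)\otimes\mathcal K\xrightarrow{\ \Psi\ }N(L_0,\Gamma_1)
\xleftarrow{\ R\ }\cplx(\Gamma_0,\Gamma_1),
\]
\[
\Psi(a\otimes q)=a(\xi_1q),\qquad R(x)=\xi_0x .
\]

\begin{prop}\label{P:qi}
Both $\Psi$ and $R$ are quasi-isomorphisms.
\end{prop}

Before proving this we deduce Theorem~\ref{T:main}(1). Take the long exact sequence of \eqref{eq:ses}, and identify the cohomology of its middle term with $HF(\Gamma_0,\Gamma_1)$ by $R_*^{-1}\Psi_*$. This defines $i$ and $p$. The sign of the connecting map does not affect exactness. Note that $i$ is characterized by
\begin{equation}\label{eq:i}
[\xi_0]*i(\alpha)=\alpha*[\xi_1].
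\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:qi}]
It suffices to treat the reductions. Indeed, suppose that the reduction of a gapped chain map is a quasi-isomorphism. The reduction of its cone is an acyclic complex of real vector spaces, so it has a contracting homotopy $h$. Extend $h$ over $\Lambda_0$. On the cone, $dh+hd\equiv\mathrm{id}$ modulo $T^\delta$ for some $\delta>0$. By completeness this null-homotopic chain map is invertible, so the cone is acyclic.

Put $I=L_0\cap L_1$ and $\tilde I=\pi^{-1}(I)=\Gamma_0\cap\Gamma_1$. Consider the two actions
\begin{align*}
\cplx(L_0,L_1)\otimes N(L_1,\Gamma_1)&\to N(L_0,\Gamma_1),\\
N(L_0,\Gamma_0)\otimes\cplx(\Gamma_0,\Gamma_1)&\to N(L_0,\Gamma_1).
\end{align*}
Their reductions are defined by constant quilted strips with one boundary marked point. Such a domain has no moduli and no stable degenerations. In both cases the moduli space is the closed manifold $\tilde I$. The output evaluation map is the identity, and the input evaluation maps are the obvious projections and inclusions.

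These constant quilts are regular. An element of the kernel of the linearized operator is a finite energy holomorphic quilt with linear Lagrangian boundary and seam conditions. By Stokes' theorem it has zero energy, so it is constant. Thus the kernel is $T\tilde I$. To compute the index, deform the linear complex structure so that $TW=\pi^*T\Sigma\oplus\C$ is a complex splitting. The summand $\C$ has the constant boundary condition $\R$ and contributes $1$. The two copies of $T\Sigma$ are joined by a diagonal seam. Erasing it leaves the problem for a constant strip between $TL_0$ and $TL_1$, which contributes $\dim I$. So the index is $\dim\tilde I$ and the cokernel vanishes.

Since the moduli spaces are closed and regular, the maps they induce on cohomology do not depend on perturbations. Their orientations identify the local systems on the inputs with the one on the output. It follows that, up to signs depending on degrees and on the component of $I$, the reduction of $R$ induces the identity. Likewise the reduction of $\Psi$ induces
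\[
H^*(I;\Theta)^{\oplus2}\to H^*(\tilde I;\pi^*\Theta),\qquad
(a,a')\mapsto\pm\pi^*a\pm\pi^*a'\cup[\bar\theta].
\]
Here we used that the differential of $\mathcal K$ has zero reduction, as $e_F\in\Lambda_+$. The class $[\bar\theta]$ generates $H^1$ of each fibre. By the Leray--Hirsch theorem the last map is an isomorphism.
\end{proof}

\section{Product structure}\label{S:prod}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
By \eqref{eq:i}, $i(1)=1$. For $\alpha\in HF(L_0,L_1)$ and $\beta\in HF(L_1,L_2)$,
\[
[\xi_0]*i(\alpha*\beta)=\alpha*\beta*[\xi_2]=\alpha*[\xi_1]*i(\beta)
=[\xi_0]*i(\alpha)*i(\beta).
\]
As $R_*$ is injective, $i$ is multiplicative.

Let $\gamma\in HF(\Gamma_1,\Gamma_2)$ and write $[\xi_1]*\gamma=\Psi_*(z)$. Homotopy associativity of the left action gives
\[
[\xi_0]*i(\alpha)*\gamma=\alpha*\Psi_*(z)=\Psi_*(\alpha*z).
\]
Taking the coefficient of $\theta$ yields $p(i(\alpha)*\gamma)=\alpha*p(\gamma)$.

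Finally, let $y\in\cplx(L_1)$ and $\tilde y\in\cplx(\Gamma_1)$ be cocycles representing $\beta$ and $i(\beta)$. For $q\in\{1,\theta\}$ put $s_q=(-1)^{|q||y|}$. The chain maps $\mathcal K\to\cplx(\Gamma_1)$ given by $q\mapsto q\tilde y$ and $q\mapsto s_q\tilde yq$ are homotopic. Indeed, by Proposition~\ref{P:theta} we can define a homotopy by sending $1$ to $0$ and $\theta$ to a primitive of the commutator. Also, $\xi_1\tilde y-y\xi_1$ is exact by \eqref{eq:i}. We obtain homotopies of chain maps $\mathcal K\to N(L_1,\Gamma_1)$:
\[
(\xi_1q)\tilde y\simeq\xi_1(q\tilde y)\simeq s_q\,\xi_1(\tilde yq)
\simeq s_q(\xi_1\tilde y)q\simeq s_q(y\xi_1)q\simeq s_q\,y(\xi_1q).
\]
Multiply on the left by $a\in\cplx(L_0,L_1)$ and use homotopy associativity again. This shows that $a\otimes q\mapsto\Psi(a\otimes q)\tilde y$ is homotopic to $a\otimes q\mapsto s_q\Psi(ay\otimes q)$. Taking the coefficient of $\theta$ gives the last identity.
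\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(3)]
The operator $D$ is injective on $\Lambda_+$, so $e_F=0$ exactly when $w+w_\Sigma=0$. Every cocycle $x\in\cplx(\Gamma_0,\Gamma_1)$ satisfies $e_Fx=\pm d(x\theta)$. This proves the first assertion.

If $e_F=0$, then $\theta$ is a cocycle. Proposition~\ref{P:qi} and \eqref{eq:i} show that
\[
(\alpha,\alpha')\mapsto i(\alpha)+i(\alpha')*[\theta]
\]
is bijective. By Proposition~\ref{P:theta}, $[\theta]$ is graded central in $HF(\Gamma_1,\Gamma_1)$. In particular $2[\theta]^2=0$. This gives the ring isomorphism.
\end{proof}

\section{Unobstructed hypersurfaces}\label{S:unob}

We now prove Theorem~\ref{T:unob}. By Lemma~\ref{L:index}, a class $\beta$ of disks on $V$ with associated sphere $A$ has area $\eps A\cdot\Sigma$, and $\m_{0,\beta}$ is a form of degree $2-2c(A)$ on $V\cong P$.

\subsection{The positive case}
If $\kappa>0$, every class of positive area has $c(A)\geq1$. Only those with $c(A)=1$ contribute to $\m_0$, and they all have area $\eps/\kappa$. So $\m_0$ is $T^{\eps/\kappa}$ times a closed $0$-form, that is, a multiple of the unit. Hence $0$ is a weak bounding cochain.

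Under the hypotheses of~\cite{BK}, the skeleton of $W$ has codimension at least $3$. So $\pi_2(\Sigma)\to\pi_2(M)$ is surjective. On $\pi_2(\Sigma)$ we have $c=c_1^\Sigma$. This is a positive multiple of $\omega$, because $\Sigma$ contains a monotone Lagrangian. This proves (1).

\subsection{The non-positive case}
Put $S=\{A\cdot\Sigma\mid A\in\pi_2(M)\}\cap\Z_{>0}$. We construct inductively
\[
b=\sum_{s\in S}T^{\eps s}b_s,\qquad \deg b_s=1-2\kappa s,
\]
with $\m_0^b=0$. Suppose that the terms of index less than $s$ have been chosen, and that $\m_0^b=T^{\eps s}o$ modulo higher powers. Then $o$ is a closed form of degree $2-2\kappa s$. If $o$ is exact, a suitable primitive $b_s$ completes the step. By hypothesis it suffices to prove the following lemma. The use of push-forwards to control obstructions comes from~\cite{FOOO}; see also~\cite{Tu}.

\begin{lem}
The class $[o]$ lies in the image of $H^*(M;\R)\to H^*(P;\R)$.
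\end{lem}

\begin{proof}
Apply \eqref{eq:push} to $V\subset\Sigma\times W$. Since $W$ is exact, holomorphic spheres have constant $W$-component. The fibre product in \eqref{eq:push} is therefore the circle bundle $ev_1^*P$ over $\overline{\mathcal M}_{0,2}(\Sigma;B)$, where $B\neq0$.

Its map to $\Sigma$ factors through the base of this bundle. Its map to $W$ factors through the map that forgets the second marked point. In both cases the virtual class is pulled back from a space of smaller virtual dimension, so its push-forward is zero. Hence $PD[o]$ maps to zero both in $H_*(\Sigma)$ and in $H_*(W)$.

Thus $PD[o]$ bounds in each of the two manifolds $E_{r_0}$ and $M\setminus\operatorname{Int}E_{r_0}$, whose common boundary is $P$. By Poincar\'e--Lefschetz duality, $[o]$ extends over each of them. By the Mayer--Vietoris sequence it extends over $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ci}]
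Here $c_1^M$ is proportional to $[\omega]$, so $\kappa$ exists. It suffices to show that $H^{2j}(M)\to H^{2j}(P)$ is zero for $j\geq1$. This map factors through $H^{2j}(\Sigma)$, and $\omega^j$ is exact on $P$. By the Lefschetz theorem, $H^{2j}(M)$ is spanned by $\omega^j$ unless $2j=n+1$. In that case $H^{2j}(\Sigma)$ is spanned by $\omega^j$.
\end{proof}

\subsection{Large degree}
We adapt an estimate of Cieliebak and Mohnke~\cite{CM}. Norms refer to the metric $\omega_0(\cdot,J_0\cdot)$. We have
\[
\tfrac12|v|^2\leq\omega_0(v,Jv)\leq\tfrac32|v|^2,\qquad |Jv|\leq\tfrac32|v| .
\]
Fix a closed form $\eta$ representing $c_1^M$, and put $C=12\|\eta\|_{C^0}$. This constant does not depend on $k$ or $\Sigma$.

Define $\psi:M\to M$ by $\psi(x)=\sigma(|x|)x$ in the fibres of the tubular neighborhood, and by the identity elsewhere. Here $\sigma$ increases from $0$ on $[0,r_0]$ to $1$ on $[r_1,\infty)$. Take $r_1$ small and $r_0\ll r_1$, so that $r\sigma'(r)$ can be made uniformly small. On $E_{r_1}$ the differential $d\psi$ is then close to $\mathrm{id}\oplus\sigma\,\mathrm{id}$, in the splitting into $T\Sigma$ and its symplectic complement. This splitting is orthogonal for $\omega_0(\cdot,J\cdot)$, so $\|d\psi\|\leq2$. Consequently both $|\psi^*\eta(v,Jv)|$ and $|\eta(v,Jv)|$ are at most $C\omega_0(v,Jv)$.

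Use $-J|_\Sigma\oplus J$ on $\Sigma\times W$. Since $\psi$ is homotopic to the identity and equals $\pi$ on $E_{r_0}$, a non-constant stable disk $u$ on $V$ satisfies
\[
c_1^M(A_u)=\int u_W^*\psi^*\eta-\int u_\Sigma^*\eta
\leq\frac{C}{k\eps}\operatorname{area}(u)=C\,\omega_0(A_u).
\]
The number $\omega_0(A_u)$ is a positive integer. So if $k\geq k_0=C+n$, then
\[
c(A_u)\leq(C-k)\,\omega_0(A_u)\leq-n .
\]
The same bound holds for sums of such classes. Every $\m_{0,\beta}$ then has degree at least $2n+2>\dim V$, and $\m_0=0$. This completes the proof of Theorem~\ref{T:unob}.\qed

\section{An obstructed circle bundle}\label{S:counter}

In this section we prove Theorem~\ref{T:counter}. Let $H\in H^2(M)$ be the pull-back of the hyperplane class, and let $Z$ be the exceptional divisor. Both $H$ and $H-Z$ are nef, and $[\omega]=c_1^M=3H-Z$ is ample. Thus $\Sigma$ is a K3 surface, and it is a symplectic hyperplane section by~\cite{Bi}.

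Since $[\omega]=2H+(H-Z)$, a complex curve of area $1$ has $H$-degree $0$. It is therefore a fibre of the ruled surface $Z$. These fibres have normal bundle $\mathcal O\oplus\mathcal O(-1)$, so they are regular. Hence the Gromov--Witten count of spheres of area $1$ meeting a $2$-cycle is the intersection number of that cycle with $Z$.

\subsection{The Lagrangian sphere}

\begin{lem}\label{L:sphere}
There is a Lagrangian sphere $L\subset\Sigma$ with $[L]\cdot Z=\pm3$.
\end{lem}

\begin{proof}
The restrictions $h,z$ of $H,Z$ to $\Sigma$ satisfy $h^2=6$, $h\cdot z=1$ and $z^2=-2$. The lattice $\Pi$ that they span has determinant $-13$, so it is primitive in the even unimodular lattice $H^2(\Sigma;\Z)$. Hence there is $\delta$ with $\delta\cdot h=1$ and $\delta\cdot z=3$.

The lattice $\Pi^\perp$ has signature $(2,18)$ and cyclic discriminant group. So it contains a hyperbolic plane $U$ \cite[Corollary~1.13.5]{Ni}. This plane is an orthogonal summand of $H^2(\Sigma;\Z)$ and represents every even integer. By changing the $U$-component of $\delta$ we arrange that $\delta^2=-2$. Note that $\delta\cdot[\omega_\Sigma]=\delta\cdot(3h-z)=0$.

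The rest is the standard hyperk\"ahler rotation argument. By the theorems of Yau and Moser we may assume that $\omega_\Sigma$ is the first form of a hyperk\"ahler triple. By the Torelli theorem and the surjectivity of the period map \cite[Chapter~VIII]{BHPV}, marked hyperk\"ahler triples are parametrized by their classes. These are the orthogonal triples of equal positive square whose span is orthogonal to no integral class of square $-2$. If the first class is fixed, the excluded set is a locally finite union of subsets of codimension $2$. So the triples $([\omega_\Sigma],a,a')$ form two connected components, exchanged by $a'\mapsto-a'$.

Deform to a triple in which $a$ is generic in $\{[\omega_\Sigma],\delta\}^\perp$ and $a'\cdot\delta\neq0$. By Moser's theorem the first form changes only by an isotopy. The complex structure whose holomorphic $2$-form has class $[\omega_\Sigma]+ia$ has Picard group $\Z\delta$. By Riemann--Roch, one of $\pm\delta$ is effective. It is irreducible because it generates the Picard group, so it is a smooth rational curve by adjunction. The real part of the holomorphic $2$-form vanishes on this curve.
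\end{proof}

All disks on $L$ have Maslov index $0$, so simple ones have virtual dimension $-1$. By Lazzarini's decomposition theorem~\cite{La}, a generic almost complex structure on $\Sigma$ has no non-constant disks on $L$. It has no non-constant spheres either. So $(L,0)$ is a brane with $HF(L,L)=H^*(S^2;\Lambda_0)$.

\subsection{Disks of least area}
Trivialize the circle bundle $\Gamma=\Gamma_L\cong S^2\times\R/\Z$, and let $\varphi:\Gamma\to\R/\Z$ be the projection. For a disk $u$ in $(M,\Gamma)$ put $m=u\cdot\Sigma$ and $k=\deg(\varphi\circ\partial u)$. Then
\begin{equation}\label{eq:mk}
\omega(u)=m-k\eps,\qquad \mu(u)=2m .
\end{equation}
Indeed, both formulas hold for the fibre disk of $E_{r_0}$ and for closed classes, and these generate $H_2(M,\Gamma)$.

Denote by $\mathcal F$, $\mathcal A$ and $\mathcal B$ the spaces of unparametrized holomorphic disks with $(m,k)=(1,1)$, $(1,0)$ and $(0,-1)$ respectively. Let $\mathcal S$ be the space of holomorphic spheres of area $1$. The virtual dimensions of these four spaces are $2,2,0,2$. A subscript $1$ indicates one marked point, which for disks lies on the boundary. Note that $\mathcal B$ consists of the disks in $W$ of the least possible area $\eps$.

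\begin{prop}\label{P:odd}
For a suitable admissible $J$, the space $\mathcal B$ is regular and has an odd number of points.
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $J$.} Let $J_0$ be an admissible structure which on $E_{r_0}$ is the sum of the complex structure of the fibres and a horizontal lift from $\Sigma$. Then $\pi$ is holomorphic there. Given a $J_0$-holomorphic disk $u$ with $m=1$, apply \eqref{eq:area} to its part in $E_\rho$ and let $\rho\to r_0$. We find that $\omega(u)\geq1-\eps$, with equality only for the fibre disks.

The fibre disks are regular: their linearized operator is an extension of a trivial problem of rank $2$ by a problem of rank $1$ and Maslov index $2$. By Gromov compactness, the following therefore holds for all admissible $J$ near $J_0$. There is no disk with $m=1$ and $k\geq2$, and $ev:\mathcal F_1\to\Gamma$ is a diffeomorphism close to the one for $J_0$.

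Take such a $J$ generically. Then $\Sigma$ contains no holomorphic spheres. A curve in $\mathcal A$ or $\mathcal S$ meets $\Sigma$ exactly once and transversally, so it has injective points near $\Sigma$ but outside it. A disk in $\mathcal B$ is simple by~\cite{La}, because its area is minimal. So we may assume that all four spaces are regular and that $ev:\mathcal S_1\to M$ is transverse to $\Gamma$. By minimality of area, $\mathcal B$ and $\mathcal S$ are compact.

\emph{Step 2: the compactification of $\mathcal A$.} A stable limit has area $1$ and $m=1$. If it contains a non-constant sphere, that sphere has area $1$ and is attached to a constant disk. Otherwise exactly one disk meets $\Sigma$. Its area is $1-k\eps$ with $k\leq1$, and every other non-constant disk has area at least $\eps$. So either $k=0$ and the limit lies in $\mathcal A$, or it consists of one disk from $\mathcal F$ and one from $\mathcal B$.

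We now use the standard gluing theorems for regular configurations (see \cite[\S4]{BC} for two disks and \cite[\S7.4.1]{FOOO} for a sphere on a constant disk). They show that $\overline{\mathcal A}$ is a compact topological surface with
\[
\partial\overline{\mathcal A}=(\mathcal F_1\times_\Gamma\mathcal B_1)
\ \sqcup\ (\mathcal S_1\times_M\Gamma).
\]

\emph{Step 3: a circle-valued function.} Parametrize $u\in\mathcal A$ so that $u(0)\in\Sigma$. This parametrization is unique up to rotation. The loop $\varphi\circ\partial u$ has degree $0$, so it lifts to $\R$. Let $\Phi(u)\in\R/\Z$ be the mean value of a lift.

We claim that $\Phi$ extends continuously to $\overline{\mathcal A}$. When $u_\nu$ converges to a sphere attached at $x\in\Gamma$, the boundary loops converge uniformly to $x$. Hence $\Phi(u_\nu)\to\varphi(x)$.

Suppose instead that $u_\nu$ converges to a nodal disk whose component in $\mathcal F$ is $v$. Normalize $v$ by $v(0)\in\Sigma$, and let $\zeta$ be the node. After rotations, $u_\nu\to v$ locally uniformly away from $\zeta$. The lifts have uniformly bounded oscillation, because the boundary loops converge uniformly after reparametrization. By bounded convergence, $\Phi(u_\nu)$ tends to the mean value of a lift of $\varphi\circ\partial v$ on the circle cut at $\zeta$. This proves the claim.

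For a fibre disk the last mean value is $\varphi(v(\zeta))+\frac12$, and for our $J$ it is close to this. So on all of $\partial\overline{\mathcal A}$, the map $\Phi$ is homotopic to the value of $\varphi$ at the node.

\emph{Step 4: counting.} Since $\Phi$ extends over $\overline{\mathcal A}$, its degree on the boundary is $0$ modulo $2$. The first part of the boundary is $\mathcal B_1$. It has one circle for each disk in $\mathcal B$, and $\varphi\circ ev$ has degree $\pm1$ on each circle.

On the second part, the degree counts the spheres of area $1$ meeting $\varphi^{-1}(t)$ for a regular value $t$. This $2$-sphere is homotopic to $L$ in $M$. The count is therefore $[L]\cdot Z$, which is odd by Lemma~\ref{L:sphere}. Hence $\#\mathcal B$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
By \eqref{eq:mk}, the areas of disks in $(W,\Gamma)$ lie in $\eps\Z$. Let $o$ be the coefficient of $T^\eps$ in $\m_0$. It is a closed $2$-form, Poincar\'e dual to $ev_*[\mathcal B_1]$. Its class does not depend on $J$, since there is no bubbling at the least area. Whatever the spin structure, each disk in $\mathcal B$ contributes plus or minus the generator of $H_1(\Gamma;\Z)=\Z$. Proposition~\ref{P:odd} gives $[o]\neq0$.

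Let $b=\sum_{E>0}T^Eb_E$ be odd. Since $b\wedge b=0$, the coefficient of $T^\eps$ in $\m_0^b$ is $o\pm db_\eps$. Its part of degree $2$ cannot vanish. So $\m_0^b$ is not a multiple of the unit.
\end{proof}

\section{Discussion and further questions}\label{S:disc}

Characteristic zero is essential to our argument, both for the de Rham model and for the angular form $\theta$. Theorem~\ref{T:main} therefore does not recover the torsion phenomena of~\cite{BK}, such as the non-scalar Euler class of $\R P^n\subset\C P^n$. It would be interesting to have an integral sequence without monotonicity. We have also worked with fixed auxiliary data, and have not examined how the maps $i$ and $p$ depend on them.

Theorem~\ref{T:counter} shows that for a general hyperplane section the statement itself has to change. The obstructions in \S\ref{S:unob} are restricted from $M$, and hence pulled back from $\Sigma$. This suggests that a bulk deformation of $\Sigma$ always makes $V$ weakly unobstructed, and that Theorem~\ref{T:main} then holds for bulk-deformed branes. We do not prove this, as it requires a version of the correspondence tri-module with bulk insertions.

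\end{document}
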